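# No choice of step size and momentum gives the heavy ball Nesterov's rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct one smooth convex function on which the heavy-ball method does not converge at the rate $O(k^{-p})$ for any $p>1.998$, whatever nonnegative step sizes and momenta are used. The parameters may be random, adaptive, found by line search, or chosen with full knowledge of the function. We also prove a finite-horizon version that covers all descent nonlinear conjugate gradient methods with nonnegative coefficients. The mechanism is entropy production: a method that keeps its momentum for a long time, and samples the gradient too sparsely, heats a suitably coupled oscillator.

## 1. Introduction

Let $f$ be a convex function with Lipschitz gradient on a real Hilbert space. A *heavy-ball sequence* for $f$ is any sequence satisfying

$$x_{k+1}=x_k-\alpha_k\nabla f(x_k)+\beta_k(x_k-x_{k-1}),\qquad x_{-1}=x_0,\qquad \alpha_k,\beta_k\ge0. \tag{1}$$

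This is Polyak's method [1]. Each step follows a running weighted sum of past gradients.

Gadat, Panloup and Saadane [2] motivate their stochastic heavy ball by the continuous-time version of this idea. With polynomial memory and a change of time, that equation is also the limit of Nesterov's method, whose rate $O(k^{-2})$ is optimal [3, 4]. The basic question, already for exact gradients, is whether some tuning of (1) attains this rate.

### Previous results

* **Constant parameters.** Polyak's tuning can cycle [5]. Goujaud, Taylor and Dieuleveut [6] proved that no constant tuning accelerates on all smooth strongly convex functions, and this holds even in dimension one [7]. Orvieto [8] obtains acceleration under bounds on higher derivatives.
* **Deterministic schedules.** Ma and Zhang [9] proved the lower bound $c/(N^{(1+\sqrt5)/2}\log N)$ after $N$ steps, for schedules fixed in advance with $\beta_k<1$. Their hard function is built from the schedule, and they explicitly exclude randomized and adaptive rules. The lower bounds [10, 11] for gradient descent also concern predetermined schedules.
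* **Random schedules.** He and Zhang [12] achieve $O(k^{-3/2})$ on all smooth convex functions, in expectation and almost surely. Their momenta are nonnegative and can exceed $1$.
* **Adaptive rules.** Poor worst-case behavior is known for particular nonlinear conjugate gradient methods [13, 14].

To my knowledge, the only lower bound known for general randomized or adaptive rules is the classical $\Omega(k^{-2})$, which holds for all first-order methods.

### New results

Call a function *$1$-smooth* if its gradient is $1$-Lipschitz.

**Theorem A.** *There is a convex $1$-smooth function $F:\ell^2\to[0,\infty)$, attaining the value $0$, such that every heavy-ball sequence with $x_0=0$ satisfies*
$$\sum_{k\ge1}k^{0.998}F(x_k)=\infty .$$

**Corollary.** *Let $p>1.998$. For every deterministic or randomized rule for choosing $\alpha_k,\beta_k\ge0$,*
$$\limsup_k k^pF(x_k)=\infty\ \text{ on every sample path},\qquad \limsup_k k^p\,\mathbb EF(x_k)=\infty .$$
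*Moreover, no predetermined random schedule guarantees $\mathbb E[f(x_k)-f(x^*)]\le C\|x_0-x^*\|^2k^{-p}$ for all $k$, all $d$, and all convex $1$-smooth $f$ on $\mathbb R^d$ with a minimizer $x^*$.*

*Proof.* The first two claims follow from Theorem A and Tonelli's theorem. For the last, restrict $F$ to increasing finite-dimensional subspaces that contain a minimizer and have dense union. By induction on $k$, the iterates converge to those for $F$. By Fatou's lemma, the guarantee would then hold for $F$. ∎

Exact gradients are a special case of noisy ones. So no tuning of the stochastic version of (1) matches Lan's optimal bound $O(k^{-2}+\sigma k^{-1/2})$ [15] for all $k$ and all noise levels $\sigma\ge0$.

**Theorem B.** *There is $c>0$ with the following property. For every $N\ge1$ there is a convex $1$-smooth $f$ on $\ell^2$, with a minimizer of norm at most $1$, such that every heavy-ball sequence with $x_0=0$ and $\max_{k\le N}f(x_k)\le f(x_0)$ satisfies*
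$$f(x_N)-\min f\ge cN^{-1.998}.$$

Theorem B applies to Fletcher–Reeves, Dai–Yuan, PRP$^+$, and every other conjugate gradient rule with nonnegative coefficients and positive descent steps. Line searches and restarts may be arbitrary.

**Theorem C.** *For the function $F$ of Theorem A, every heavy-ball sequence with $x_0=0$ and $\sup_k\beta_k<1$ satisfies $\limsup_k k^pF(x_k)=\infty$ for all $p>3/2$.*

Theorem C includes gradient descent with arbitrary adaptive or random nonnegative step sizes.

**Scope.** The exponent $1.998$ is not optimized. Together with [12], it places the best exponent of a guarantee valid at all times in $[1.5,\,1.998]$. For the deterministic schedules of [9], that paper has the stronger exponent. We do not treat negative parameters. We also do not treat methods that are accurate only at one prescribed horizon and have large errors before it.

### Idea of the proof

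A nearly optimal method must keep its momentum over a long block of steps. During that block it is a symplectic integrator, and it performs many oscillations with few steps per oscillation.

We couple an oscillator to a sequence of weak ripples, switched on one at a time by convex "clocks". The coordinates are arranged so that each ripple meets an exactly Gaussian state. Conservation of phase-space area then implies that the determinant of the state's covariance never decreases. Because the ripple is sampled sparsely, the determinant strictly increases. After many ripples the oscillator has far too much energy.

Several ingredients have precedents. Long gradient steps are limited by quadratic and Huber-type examples in [10, 16]. Blocks of retained momentum appear in [9]. The heating argument adapts Boltzmann–Gibbs coarse-graining, Jarzynski's identity [17], and Cassels' power-sum inequality [18].

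## 2. Reduction to one scale

### Conventions

All sequences start at $0$. The letters $c,C$ denote positive absolute constants, except in the proofs of Theorems A and C, where they may depend on the sequence. *Force* means minus the gradient. Rescaling the values or the argument of $f$ maps heavy-ball sequences to heavy-ball sequences, so constant factors in the smoothness and the initial distance are harmless.

A *weighted sum* $\sum m_if_i(x^i)$ is defined on the space with squared norm $\sum m_i\|x^i\|^2$. Its gradient is $(\nabla f_i(x^i))_i$. Thus (1) runs separately in each summand, with the same parameters. The same convention applies to integrals.

Unrolling (1) gives

$$x_{k+1}-x_k=-\sum_{i\le k}c_{ki}\nabla f(x_i),\qquad c_{ki}=\alpha_i\beta_{i+1}\cdots\beta_k\ge0. \tag{2}$$

Put $\eta_k=\sum_{i\le k}c_{ki}$ and $s_k=\eta_0+\dots+\eta_{k-1}$. Then $s_k$ is the position of a coordinate subject to the constant force $1$.

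On the function $\lambda(u-1)^2/2$, the iterate is $1-P_k(\lambda)$. Here $P_k$ is a polynomial of degree at most $k$, with $P_k(0)=1$ and $P_k'(0)=-s_k$.

Write $\|P\|=\max_{[0,1]}|P|$. If $\deg P\le n$, $\nu\ge0$ and $0\le\theta\le1$, then

$$\|P'\|\le2n^2\|P\|,\qquad |P(-\nu)|\le e^{2n\sqrt\nu}\|P\|,\qquad \int_0^1\lambda^\theta P^2\,d\lambda\ge cn^{-2-2\theta}\|P\|^2. \tag{3}$$

The first two are the inequalities of Markov and Chebyshev. The third holds because, by the first, $|P|\ge\|P\|/2$ on an interval of length $1/(4n^2)$.

### Blocks

Consider the steps $0,\dots,N-1$. A step with $\eta_k=0$ does not move the iterate. It can be deleted if the next momentum is set to $0$. Whenever we use blocks, we delete such steps.

The first block starts at $0$. If a block starts at $b$, put $h_k=\eta_b\beta_{b+1}\cdots\beta_k$. The next block starts at the first $b'>b$ with $h_{b'}<\eta_{b'}/2$. For the last block, set $b'=N$.

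Within a block, let $w_k=\alpha_k/h_k$ and $v_k=(x_{k+1}-x_k)/h_k$. Since $\eta_k/h_k=1+\sum_{b<i\le k}w_i$, we have

$$v_k=v_{k-1}-w_k\nabla f(x_k),\qquad x_{k+1}=x_k+h_kv_k,\qquad \sum_{b<k<b'}w_k\le1,\qquad \frac{\eta_k}2\le h_k\le\eta_k. \tag{4}$$

The first identity holds for $b<k<b'$.

**Lemma 1.** *For every $H>0$,*
$$\sum_{\rm blocks}\min(s_{b'}-s_b,H)\le8H\log\|P_N\|+16N\sqrt H.$$

*Proof.* Let $\Pi_k=P_k(-1/H)$. By (2), $\Pi_{k+1}-\Pi_k=H^{-1}\sum_ic_{ki}\Pi_i$, so $\Pi_k$ is nondecreasing.

Let $b_0<b_1<\cdots$ be the block boundaries, and set $b_{-1}=0$. For fixed $b$, the ratio $\sum_{i\le b}c_{ki}/\eta_k=\eta_b\beta_{b+1}\cdots\beta_k/\eta_k$ is nonincreasing in $k$. Hence, for $k\ge b_r$, the indices $i\ge b_{r-1}$ contribute at least half of $\eta_k$. It follows that
$$\Pi_{b_{r+1}}\ge\Pi_{b_{r-1}}\Big(1+\frac{s_{b_{r+1}}-s_{b_r}}{2H}\Big).$$
The product of the factors in parentheses is therefore at most $\Pi_N^2$. Now use $\log(1+t/2H)\ge\min(t,H)/4H$ and (3). ∎

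### The main proposition

Let $j$ be a sufficiently large integer, and set
$$B=2^j,\qquad R=B^{750},\qquad S=R^2 .$$

**Proposition 2.** *There is a convex function $f_B\ge0$ on a separable Hilbert space, with $C$-Lipschitz gradient, with $f_B(0)\le C/S$, and with a zero of norm at most $C$, such that every heavy-ball sequence satisfies the following.*

1. *If $s_k\le2S$, then $f_B(x_k)\ge1/S$.*
2. *If $s_N\ge2S$ for some $N\le BR$, then $\displaystyle\sum_{k\le N,\ s_k\ge S}f_B(x_k)>B^3/R$.*

**Proof of Theorem A.** Let
$$f^0(u)=\int_0^1\tfrac\lambda2(u(\lambda)-1)^2\,\lambda^{-0.999}\,d\lambda,$$
with the finite weight $\lambda^{-0.999}d\lambda$. Let $F$ be the weighted sum $f^0+\sum_{j\ge j_0}j^{-2}f_{2^j}$. It is convex, has Lipschitz gradient, and attains the value $0$. Dividing by a constant makes it $1$-smooth.

Suppose $\sum k^{0.998}F(x_k)<\infty$. Then each interval $[n,2n]$ contains an index $k$ with $F(x_k)\le Cn^{-1.998}$. Applying (3) to the summand $f^0$ gives $\|P_k\|\le Cn^{0.002}$, and so
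$$s_n\le s_k\le Cn^{2.002}.$$

Take $n=BR/2$ with $B$ large. We obtain $N\le BR$ with $f_B(x_N)\le Cj^2B^{-1500.498}<1/S$. By part 1, $s_N>2S$.

Also, $s_k\ge S$ implies $k\ge cB^{1500/2.002}\ge B^{749}$. Therefore
$$\sum_{s_k\ge S}f_B(x_k)\le Cj^2B^{-749\cdot0.998}<B^{-747}=B^3/R.$$
This contradicts part 2. ∎

**Proof of Theorem B.** Take the least admissible $B$ with $BR\ge N$. Then $S\le CN^{1500/751}\le CN^{1.998}$. If $f_B(x_k)\le f_B(0)$ for all $k\le N$, the sum in part 2 is at most $CB/R\le B^3/R$. Hence $s_N<2S$, and $f_B(x_N)\ge1/S$. Rescale $f_B$. ∎

## 3. Construction of $f_B$

Fix three smooth functions:

* $\chi:\mathbb R^2\to[0,1]$ is supported in $[1,4]\times[-\frac14,\frac14]$ and equals $1$ on $[\frac32,3]\times[-\frac18,\frac18]$. We take it to be the square of a smooth function, so that $|\nabla\chi|^2\le C\chi$.
* $\omega$ equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.
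* $\sigma$ is odd and nondecreasing, equals $t$ for $|t|\le1$, and is constant for $t\ge2$.

### Clocks

Let $\varphi(u)=\int_u^\infty\min\{1,(3S+1-t)_+\}\,dt$. A *clock* with position $a\in[S,2S]$ and stiffness $\nu\in(0,1]$ is the convex function
$$K_{a,\nu}(u,z)=\varphi(u)+\frac\nu2\big[(u-a-z)_+^2+(u-a-2z)_+^2\big].$$

Given a width $\Delta\le S$, the clock has

* a *switch* $\chi_a(u,z)=\chi\big((u-a)/\Delta,\,z/\Delta\big)$;
* an *epoch* $[a,a+5\Delta)$;
* a *core* $[a+2\Delta,a+3\Delta)$.

Every clock has its own pair of variables. On $\operatorname{supp}\chi_a$, both positive parts are at least $\Delta/2$, and the bracketed term of $K_{a,\nu}$ contributes the Hessian $\nu\begin{pmatrix}2&-3\\-3&5\end{pmatrix}\succeq\frac\nu7I$. This curvature pays for the switch.

**Lemma 3.** *There is $c_0>0$ with the following property. Take finitely many clocks with common stiffness $\nu$, width $\Delta$ and weight $m$. Let $0<\mu\le1$, and let $\Psi_a$ be functions on a Hilbert space with*
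$$|\Psi_a|\le c_0m\nu\Delta^2,\qquad\|\nabla\Psi_a\|^2\le c_0\mu m\nu\Delta^2,\qquad\operatorname{Lip}(\nabla\Psi_a)\le c_0\mu .$$
*Then*
$$m\sum_aK_{a,\nu}+\frac\mu8\|y\|^2+\omega\Big(\sum_a\chi_a\Big)\sum_a\chi_a\Psi_a(y)$$
*is convex and nonnegative, and has $C$-Lipschitz gradient. It vanishes when $y=0$ and every clock variable equals $3S+1$. The force that the last term exerts on clock $a$ vanishes outside $\operatorname{supp}\chi_a$, and its components are at most $\nu\Delta/4$ in absolute value.*

*Proof.* Differentiate along a line. Let $X^2$ be the sum of $\dot u_a^2+\dot z_a^2$ over the clocks that lie in the supports of their switches. Only the region $\sum\chi_a\le2$ matters. There, Cauchy–Schwarz gives $\sum|\dot\chi_a|\le CX/\Delta$, and we also have $\sum|\ddot\chi_a|\le CX^2/\Delta^2$.

So the second derivative of the last term is, almost everywhere, at most
$$C\big(c_0m\nu X^2+\sqrt{c_0\mu m\nu}\,X\|\dot y\|+c_0\mu\|\dot y\|^2\big)\le\tfrac18\big(m\nu X^2+\mu\|\dot y\|^2\big)$$
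in absolute value, provided $c_0$ is small. This proves convexity and smoothness.

The value and the gradient vanish at the stated point, so the function is nonnegative. Finally, the force on a clock is at most $C\sup_a|\Psi_a|/(m\Delta)\le Cc_0\nu\Delta$. ∎

### The summands

The function $f_B$ is the sum, in separate variables, of the following functions.

**The quadratic.** Let $f^{\rm quad}$ be the integral of $\lambda(u(\lambda)-1)^2/2$ over $[0,1]$, with weight $S^{-1}d\lambda$.

**The walls.** Integrate $K_{a,\nu}$ over $a\in[S,2S]$ with weight $S^{-3}da$. Let $f^{\rm wall}$ be the average of these integrals over the powers of two $\nu\in[S^{-2},1]$.

**The seeds.** Put $m'=1/(BS^3)$ and $\gamma=S^{-4}$. For $a\in B^{-1}\mathbb Z\cap[S,2S]$ and $\lambda\in[S^{-2},1]$, a *seed* is the function of three real variables

$$m'K_{a,1}(u,z)+\tfrac\lambda2y^2-\gamma\chi_a(u,z)\sin y, \tag{5}$$

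where the clock has width $1/B$ and weight $m'$. Lemma 3 applies with $\mu=\lambda$, and shows that (5) is at least $\lambda y^2/4$.

Let $f^{\rm seed}$ be the sum of (5) over $a$, averaged over $\lambda\in S^{-2}\{1,\dots,S^2\}$.

**The five heaters.** Put
$$\Delta=RB^{100},\qquad \nu_0=B^{-222},\qquad m=\Delta/S^3,\qquad r_0^2=B^{15}/S,\qquad\delta=B^{62}/R,$$
and $\rho(r)=r_0^2\,\sigma(r^2/r_0^2)$.

A *type* is a pair $(\kappa,\varepsilon)$. Here $\kappa$ is a power of two in $[1,B^{122}]$, and $\varepsilon$ is either $0$ or a power of two in $[S^{-14},(\delta/B)^{1/2}]$. The set $\mathcal T$ of types has $O(\log^2B)$ elements.

On a probability space $\Omega$ carrying a uniform angle $\vartheta$, define for $X,y\in L^2(\Omega)$
$$A(X)=\kappa^{-1}\mathbb E\cos(\kappa X+\vartheta),\qquad \psi_{\kappa,\varepsilon}(y)=\delta\,\rho(\|y\|)\,\sigma\Big(\frac\varepsilon\delta A\big(y/\|y\|\big)\Big),$$
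with $\psi_{\kappa,\varepsilon}(0)=0$.

The gradient $\nabla A(X)=-\sin(\kappa X+\vartheta)$ has norm at most $1$ and is $\kappa$-Lipschitz. Also $\rho+r|\rho'|\le C\min(r,r_0)^2$ and $|\rho''|\le C$. The chain rule gives

$$|\psi|\le C\delta r_0^2,\qquad\|\nabla\psi\|\le C(\varepsilon+\delta)r_0,\qquad\operatorname{Lip}(\nabla\psi)\le C\Big(\delta+\varepsilon\kappa+\frac{\varepsilon^2}\delta\Big)\le \frac CB. \tag{6}$$

There is one heater for each residue $r$ modulo $5$. Let $a_1<\dots<a_M$ be the points of $\Delta(5\mathbb Z+r)$ whose epochs, for width $\Delta$, lie in $[S,2S]$. Let $\mathcal S_i$ be the set of seed positions whose epochs, for width $1/B$, lie inside the epoch of $a_i$.

We build spaces $Y_0=\{0\}\subset Y_1\subset\dots\subset Y_M$. Given $Y_{i-1}$, map an orthonormal basis to independent standard Gaussian variables. Let $\Omega_i$ be the probability space generated by these variables and an independent uniform angle $\vartheta$. We obtain a linear isometry $\mathcal G:Y_{i-1}\to L^2(\Omega_i)$ whose values are jointly Gaussian. Set
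$$Y_i=L^2(\Omega_i)^{\mathcal T}\oplus\mathbb R^{\mathcal S_i},$$
where each type has weight $1/|\mathcal T|$. Identify $y\in Y_{i-1}$ with $((\mathcal Gy,\dots,\mathcal Gy),0)$.

For $y\in Y_M$, let $(y^\tau)_{\tau\in\mathcal T}$ be its orthogonal projection onto $L^2(\Omega_i)^{\mathcal T}$, and put $\Psi_i(y)=|\mathcal T|^{-1}\sum_\tau\psi_\tau(y^\tau)$. Let $d_a$, for $a\in\mathcal S=\bigcup_i\mathcal S_i$, be the coordinate vectors of the spaces $\mathbb R^{\mathcal S_i}$. They are orthonormal. The heater is
$$m\sum_iK_{a_i,\nu_0}+m'\sum_{a\in\mathcal S}K_{a,1}+\frac12\|y\|^2+\omega\Big(\sum_i\chi_{a_i}\Big)\sum_i\chi_{a_i}\Psi_i(y)-\gamma\sum_{a\in\mathcal S}\chi_a\sin\langle y,d_a\rangle .$$

We have $m\nu_0\Delta^2=B^{78}/R^3$ and $\delta r_0^2=B^{77}/R^3$. By (6), Lemma 3 applies to the $\Psi_i$ with $\mu=1$. It also applies to each seed in its own coordinate. So the heater is convex, has $C$-Lipschitz gradient, and is at least $\|y\|^2/4$.

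All these functions are deterministic. Probability only serves to describe vectors in Hilbert space.

### First properties

The clocks have total weight $O(S^{-2})$. Hence $f_B(0)\le C/S$, and $f_B$ has a zero of norm at most $C$.

In a wall the force on $u$ is at most $1$, so $u_k\le s_k$. If $s_k\le2S$, then $\varphi(u_k)\ge S$, and so $f^{\rm wall}(x_k)\ge1/S$. This proves part 1 of Proposition 2.

## 4. A long block with many oscillations

Suppose that part 2 fails. We may take $N\le BR$ to be the first index with $s_N\ge2S$. Throughout Sections 4 and 5 we assume

$$\sum_{k\le N,\ s_k\ge S}f_B(x_k)\le B^3/R. \tag{7}$$

By (3), the summand $f^{\rm quad}$ gives $\|P_N\|\le S^2$. Put
$$\Lambda=j^2,\qquad H=S/(B^2\Lambda).$$
The right side of Lemma 1 is then less than $S$. So for some block $[b,b')$, the set $(s_b,s_{b'})\cap[S,2S]$ contains a closed interval $\mathcal I$ of length $H$. Fix this block and use (4).

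Put $t_k=h_b+\dots+h_{k-1}$. Differences of $t$ lie between one half of, and the whole of, the corresponding differences of $s$.

We say that an index $k$ *lies in* an interval $I$ if $s_k\in I$. The *mass* of $I\subset\mathcal I$ is $W(I)=\sum_{s_k\in I}w_k\le1$. An index is *heavy* if $w_k\ge S^{-2}$.

### The clocks keep time

**Lemma 4.** *Consider any clock in $f_B$, with position $a$, stiffness $\nu$ and, if it has a switch, width $\Delta$. For $k\le N$:*

* *(a) We have $0\le s_k-u_k\le z_k$. The switch vanishes unless $s_k$ lies in the epoch.*
* *(b) If $I=[a,a+\ell]\subset\mathcal I$ and $s_{k-1}\le a+\ell$, then $z_k\le4\nu\ell\,W(I)(s_k-a)_+$.*
* *(c) If the epoch lies in $\mathcal I$ and has mass at most $1/(B\nu\Delta)$, then the switch equals $1$ whenever $s_k$ lies in the core.*

*Proof.* Put $U=(u-a-z)_+$ and $U'=(u-a-2z)_+$. While $u\le3S$, the forces on $u$ and $z$ are
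$$1-\nu(U+U')+e_1\qquad\text{and}\qquad\nu(U+2U')+e_2.$$
By Lemma 3, $|e_1|,|e_2|\le\nu\Delta/4$, and these terms vanish unless $U,U'\ge\Delta/2$. Hence
$$0\le\nu(U+U')-e_1\le\nu(U+2U')+e_2 .$$

Induction using (2) gives $0\le s_k-u_k\le z_k$. In particular $u_k<2S$ for $k<N$, so the induction continues. On the support of the switch this implies $\Delta\le s_k-a\le4.25\Delta$, which proves (a).

The force on $z$ at step $i$ therefore lies in $[0,4\nu(s_i-a)_+]$. By (4), it contributes to $z_k$ with coefficient $w_i(t_k-t_i)$. This proves (b).

For (c), take $\ell=3\Delta$ in (b). Then $z_k\le36\Delta/B\le\Delta/8$, and (a) gives $u_k-a\in[\frac32\Delta,3\Delta]$. ∎

### The walls force mass everywhere

Put $\ell_0=H/(3\Lambda)^{12}$ and $R_*=RB^{-9.1}$.

**Lemma 5.** *Let $I\subset\mathcal I$ be a closed interval of length $\ell\ge\ell_0$ whose last third contains $n$ indices. Then*
$$\ell\,W(I)\ge R_*\max(n,1).$$

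*Proof.* Let $\nu$ be the largest power of two not exceeding $\min\{1,1/(16\ell W(I))\}$. Then $\nu\ge S^{-2}$. Consider the indices $k$ in the last third of $I$, or the first index beyond $I$ if there are none.

For a wall of stiffness $\nu$ with $a$ in the first third, Lemma 4 gives $z_k\le(s_k-a)/4$. Hence
$$u_k-a-z_k\ge(s_k-a)/2\ge\ell/6.$$
So each such $k$ satisfies $f^{\rm wall}(x_k)\ge c\nu(\ell/S)^3/\log B$. By (7),
$$\max\{1,\ell W(I)\}\ge c\max(n,1)\,\frac{R\,(\ell/S)^3}{B^3\log B}\ge R_*\max(n,1).$$
Since $R_*>1$, the claim follows. ∎

There are at most $N$ steps. It follows that every subinterval of $\mathcal I$ of length $\ell_0$ contains a heavy index. It also follows that every subinterval of length $3\ell_0$ contains consecutive indices $k,k+1$ with $h_k\ge1$.

### The seeds force linear stability

Consider the linear recursion

$$v_k=v_{k-1}-\lambda w_ky_k,\qquad y_{k+1}=y_k+h_kv_k. \tag{8}$$

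Let $G_{lk}(\lambda)$ be the value $y_l$ of the solution with $y_k=0$ and $v_k=1$. Then

$$G_{lk}(\lambda)=t_l-t_k-\lambda\sum_{k<r<l}w_r(t_l-t_r)G_{rk}(\lambda). \tag{9}$$

We interpolate solutions linearly between the points $s_k$. We use Sturm's oscillation theorem for a string with finitely many point masses [19]: for $l>k$, all roots of $G_{lk}$ are real and positive, and the number of roots in $(0,1)$ equals the number of zeros in $(s_k,s_l)$ of the solution $r\mapsto G_{rk}(1)$.

**Lemma 6.** *Let $I\subset\mathcal I$ contain two heavy indices at distance at least $1$ from each other and from the endpoints of $I$. Then there are seed positions $a<a'$, with epochs in $I$, such that for every $\lambda\in[S^{-2},1]$ the coordinates $y,y'$ of the two seeds (5) satisfy*
$$y_kv'_{k-1}-y'_kv_{k-1}\ge S^{-13}\qquad\text{whenever }k\le b'\text{ and }s_k\ge a'+5/B .$$

*Proof.* Let $i$ be the earlier of the two heavy indices. Let $i'$ be the first heavy index with $s_{i'}\ge s_i+6/B$. Choose $a$ and $a'$ so that their cores contain $s_i$ and $s_{i'}$. The two epochs are disjoint.

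Take indices $k<r<l$ in $[a,a'+5/B]$. Either $r$ is not heavy, or $\min(t_r-t_k,t_l-t_r)\le9/B$. Therefore
$$\sum_{k<r<l}w_r\min(t_r-t_k,t_l-t_r)\le9/B+N/S\le1/2 .$$
Induction in (9) gives $(t_l-t_k)/2\le G_{lk}(\lambda)\le t_l-t_k$ in this range.

We have $y_l=\sum_{k<l}w_k\phi_kG_{lk}$, where $\phi_k=\gamma\chi_a(u_k,z_k)\cos y_k$. The same holds for $y'$, with forces $\phi'_k$. Thus $|y_l|,|y_l'|\le\gamma S\le1$ in this range, and so $\phi,\phi',y,y'$ are nonnegative there. Lemma 4(c) gives $\phi_i,\phi'_{i'}\ge\gamma/2$.

At step $k$, the Wronskian $y_kv'_{k-1}-y'_kv_{k-1}$ changes by $w_k(y_k\phi_k'-y_k'\phi_k)$. The product $y_k'\phi_k$ always vanishes, because $y'$ is still zero during the first epoch. The final Wronskian is therefore at least
$$w_{i'}\,\frac\gamma2\cdot w_i\,\frac\gamma2\cdot\frac3{2B}\ge S^{-13}.\qquad∎$$

Let $\mathcal I'$ be the second half of $\mathcal I$. Apply Lemma 6 to the first half. On $\mathcal I'$, both seed coordinates solve (8). For $\lambda$ in the grid defining $f^{\rm seed}$, (7) bounds them by $S^2$.

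Now $G_{lk}$ equals $y_ky_l'-y_k'y_l$ divided by the Wronskian. Hence $|G_{lk}|\le2S^{17}$ on the grid. The grid has spacing $S^{-2}\le1/(4N^2)$, so Markov's inequality gives

$$\|G_{lk}\|\le S^{18}\qquad\text{for all indices }k<l\text{ in }\mathcal I'. \tag{10}$$

### Stability forces oscillation

**Lemma 7.** *Let $Q$ be a polynomial with only positive real roots, exactly $n$ of which lie in $(0,1)$. Suppose that $\|Q\|\le e^V$ and $|Q(1)|\ge e^{-V}$, where $V\ge1$. Then*
$$\log|Q(-\nu)|\le CV+C(n+V)\sqrt\nu\qquad(0<\nu\le1).$$

*Proof.* Write $Q=Q_1Q_2$, where $Q_2(\lambda)=\prod_{\lambda_i>1}(1-\lambda/\lambda_i)$ collects the roots above $1$. Put $\Gamma=\sum_{\lambda_i>1}1/\lambda_i$.

Let $\lambda_0$ maximize $|Q_1|$ on $[0,\frac12]$. By Chebyshev's growth bound, $|Q_1(\lambda)|\le C^n|Q_1(\lambda_0)|$ for complex $|\lambda|\le2$. Also
$$Q_2(\lambda_0)/Q_2(1)\ge\prod_{\lambda_i>1}\big(1+1/(2\lambda_i)\big)\ge e^{\Gamma/3}.$$
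Thus $e^{2V}\ge|Q(\lambda_0)/Q(1)|\ge C^{-n}e^{\Gamma/3}$, and so $\Gamma\le C(n+V)$.

We have $Q_2(\lambda_0)\ge e^{-\Gamma}$, and $|Q_2|\le e^{2\Gamma}$ on $|\lambda|\le2$. Hence $|Q|\le e^{C(n+V)}$ on that disc. By Cauchy's estimates, a Taylor polynomial of degree at most $C(n+V)$ approximates $Q$ within $1$ on $|\lambda|\le1$. Apply the second inequality of (3) to it. ∎

**Lemma 8.** *Let $T=R/B^{10}$. Some nonzero solution of (8) with $\lambda=1$ has at least $2T+1$ zeros in $\mathcal I'$.*

*Proof.* We first prove the following claim.

*Let $\ell\ge\ell_0$ and $\tau\ge B$. Suppose that every subinterval of $\mathcal I'$ of length $\ell$ has mass at least $\tau^2/\ell$. Then in every subinterval of length $\Lambda\ell$, some nonzero solution with $\lambda=1$ has at least $\tau+1$ zeros.*

Cut the subinterval into $\Lambda$ equal pieces. Choose $k,k+1$ in the first three pieces and $l,l+1$ in the last three, with $h_k,h_l\ge1$. Constancy of the Wronskian gives
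$$G_{lk}G_{l+1,k+1}-G_{l+1,k}G_{l,k+1}=h_kh_l\ge1 .$$
So one of these four polynomials, call it $Q$, satisfies $|Q(1)|\ge1/2$. By (10), $\|Q\|\le S^{18}$.

Iterating (9) expresses $Q(-\nu)$ as a sum of nonnegative terms, one for each increasing chain of intermediate indices. A term is the product of the factors $\nu w_r$ and of the successive $t$-gaps. Keep the chains that take one index from every second piece among pieces $5,\dots,\Lambda-4$. Their gaps are at least $\ell/2$. With $\nu=120/\tau^2$ we obtain
$$Q(-\nu)\ge(\nu\tau^2/2)^{\Lambda/4}\ge e^\Lambda .$$
Lemma 7 gives $\Lambda\le C\log B+C(n+\log B)/\tau$. Since $\Lambda=j^2$, this forces $n\ge\tau+1$. Sturm's theorem now proves the claim.

Between two zeros of a nonzero solution there is an index. So the subinterval in the claim contains at least $\tau$ indices. By Lemma 5, the hypothesis of the claim then holds again, with $(\ell,\tau)$ replaced by $(3\Lambda\ell,\sqrt{\tau R_*})$.

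Lemma 5 also gives the hypothesis for $(\ell_0,\sqrt{R_*})$. After eleven iterations,
$$\Lambda\ell=H/3,\qquad \tau=R_*^{\,1-2^{-12}}\ge RB^{-9.3}\ge2T.$$
Apply the claim once more. ∎

### Good epochs

Fix this solution and $2T+1$ consecutive zeros of it. For $1\le i\le T$, call the open interval between the zeros numbered $2i-1$ and $2i+1$ an *oscillation*. Each oscillation $O$ satisfies Lyapunov's inequality

$$|O|\,W(O)\ge1 . \tag{11}$$

Indeed, between consecutive zeros the velocity changes by at least $\max|y|/|O|$ and by at most $W(O)\max|y|$. In particular, each oscillation contains a heavy index.

Call $O$ *useful* if $W(O)\le2/T$ and $f_B(x_k)\le B^{14}/S$ for all indices $k$ in $O$. By (7), at least $T/2-R/B^{11}$ oscillations are useful. By (11), each of them has length at least $T/2$.

From now on, $\Delta=RB^{100}$, and "epoch" refers to this width. An epoch is *good* if

1. it lies in $\mathcal I$;
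2. its mass is at most $B^{121}/R$;
3. it contains at most $B^{122}$ indices;
4. its core contains at least $B^{91}$ useful oscillations.

**Lemma 9.** *One of the five heaters has at least $cR/B^{120}$ good epochs.*

*Proof.* The cores with positions in $\Delta\mathbb Z$ tile the line, and at most $R/B^{102}$ of them meet $\mathcal I$. Each contains at most $2\Delta/T=2B^{110}$ useful oscillations.

Every point lies in five epochs. So, among these cores, at most $CR/B^{121}$ belong to epochs that fail one of conditions 1–3. They contain at most $CR/B^{11}$ useful oscillations.

The cores failing condition 4, together with the boundaries between cores, account for at most $CR/B^{11}$ more. Hence at least $T/4$ useful oscillations lie in cores of good epochs. Divide by $2B^{110}$ and by $5$. ∎

## 5. Heating

Fix the heater given by Lemma 9. Let $y_k\in Y_M$ be its oscillator variable and $v_k$ the corresponding velocity.

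The *entry state* of the epoch of $a_i$ is $(y_k,v_{k-1})$, where $k$ is the first index with $s_k\ge a_i$. The *exit state* is defined in the same way with $a_i+5\Delta$. The *area* of a state is the square root of its Gram determinant:
$$J(y,v)=\big(\|y\|^2\|v\|^2-\langle y,v\rangle^2\big)^{1/2}.$$

By Lemma 4(a), the switches of the $\Psi_i$ act one at a time and in order, so the factor $\omega$ equals $1$. Before epoch $i$, all forces on $y$ lie in $Y_{i-1}$. Hence the entry state lies in $Y_{i-1}^2$.

During epoch $i$, the coordinates in $\mathbb R^{\mathcal S_i}$ evolve as the seeds (5) with $\lambda=1$. The component of type $\tau$ is subject to the force $-y^\tau-\chi_k\nabla\psi_\tau(y^\tau)$, where $\chi_k\in[0,1]$ is the actual value of the switch. Every type starts from the same centered Gaussian pair, which is independent of $\vartheta$.

Consider an epoch in $\mathcal I$ with entry area $J>0$. Write the Gaussian pair as $(\langle p,Z\rangle,\langle q,Z\rangle)$, where $Z\sim N(0,I_2)$ and $\det(p,q)=J$. Let $(p_k,q_{k-1})$ be the $\mathbb R^2$-valued solution of (8) with $\lambda=1$ and entry value $(p,q)$. Its determinant stays equal to $J$.

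For a given type, define $Z_k$ by $y^\tau_k=\langle p_k,Z_k\rangle$ and $v^\tau_{k-1}=\langle q_{k-1},Z_k\rangle$. Let $\perp$ denote rotation by $\pi/2$. Then

$$Z_{k+1}=Z_k-\frac{w_k\chi_k}J\,\nabla\psi_\tau(y_k^\tau)\,p_k^\perp. \tag{12}$$

Let $Z'$ be the exit value of $Z_k$, and put $\Sigma_\tau=\mathbb E[Z'Z'^{\mathsf T}]$.

Gram matrices add over orthogonal summands, and $\sqrt{\det}$ is superadditive on positive semidefinite $2\times2$ matrices. Therefore

$$J_{\rm exit}\ge\frac J{|\mathcal T|}\sum_{\tau\in\mathcal T}\sqrt{\det\Sigma_\tau}. \tag{13}$$

**Lemma 10.** *For every type, $\det\Sigma_\tau\ge1$. Moreover, $\Xi=\frac12(|Z'|^2-|Z|^2)$ satisfies $\mathbb Ee^{-\Xi}=1$.*

*Proof.* The gradient $\nabla\psi_\tau(y)$ has the form $c_1y+c_2\sin(c_3y+\vartheta)$, where the real numbers $c_1,c_2,c_3$ depend on the vector $y\in L^2$. Freeze them, and $\chi_k$, at their actual values.

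For fixed $\vartheta$, (12) is then a shear of $\mathbb R^2$: it adds a function of $\langle p_k,Z_k\rangle$ times $p_k^\perp$. So $Z'=\Phi_\vartheta(Z)$, where $\Phi_\vartheta$ is an area-preserving bijection. In particular $Z'$ has a density, and $\Sigma_\tau$ is nonsingular.

Let $\phi_\Sigma$ be the density of $N(0,\Sigma)$. A change of variables gives
$$\mathbb E\big[\phi_\Sigma(Z')/\phi_I(Z)\big]=1\qquad\text{for every }\Sigma\succ0 .$$
Taking $\Sigma=I$ gives the identity for $\Xi$. Taking $\Sigma=\Sigma_\tau$ and using Jensen's inequality gives
$$0\ge\mathbb E\log\big[\phi_{\Sigma_\tau}(Z')/\phi_I(Z)\big]=-\tfrac12\log\det\Sigma_\tau.\qquad∎$$

So no epoch decreases the area, whatever the parameters do. Good epochs increase it.

**Lemma 11.** *Put $g=B^{121}/R$. In a good epoch with $J\ge S^{-13}$, some type satisfies $\det\Sigma_\tau\ge1+cg/\log B$.*

*Proof.* For the indices $k$ in the epoch, put
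$$e_k=\frac{p_k}{|p_k|}=(\cos\theta_k,\sin\theta_k),\qquad\mu_k=\frac{\chi_kw_k\,\rho(|p_k|)}J,\qquad\Theta=\sum_k\mu_k .$$

**Step 1: $B^{91}\le\Theta\le S^{13}$.** The upper bound holds because $\rho\le1$ and $\sum w_k\le1$.

Let $k$ lie in a useful oscillation inside the core. Lemma 4(c) gives $\chi_k=1$. A type with $\varepsilon=0$ has $\|y_k^\tau\|=|p_k|$, so
$$|p_k|^2\le4|\mathcal T|B^{14}/S\le r_0^2.$$
Hence $\mu_k=w_k|p_k|^2/J$.

As $w$ runs from $0$ to $w_k$, the vector $q=q_{k-1}-wp_k$ turns counterclockwise with angular speed $J/|q|^2\le|p_k|^2/J$. So it turns by at most $\mu_k$.

The velocity of the solution in Lemma 8 is a fixed nonzero linear functional of $q_k$. Its signs at three consecutive zeros alternate. Thus $q_k$ turns by at least $\pi$ during each oscillation, and $\Theta\ge\pi B^{91}$.

**Step 2: choice of the type.** Let $\hat\mu(l)=\sum_k\mu_ke^{\mathrm il\theta_k}$ and $n=B^{122}$. The sum has at most $n$ terms. Positivity of the Fejér kernel and Cauchy–Schwarz give
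$$\sum_{|l|<2n}\Big(1-\frac{|l|}{2n}\Big)|\hat\mu(l)|^2\ge2n\sum_k\mu_k^2\ge2\Theta^2 .$$
The term $l=0$ equals $\Theta^2$. Hence some power of two $\kappa\le n$ satisfies

$$\sum_{\kappa\le|l|<2\kappa}|\hat\mu(l)|^2\ge c\,\Theta^2/\log B. \tag{14}$$

Choose a power of two $\varepsilon$ such that $\zeta:=\varepsilon\Theta$ lies in $(\frac12\sqrt{g\kappa},\sqrt{g\kappa}\,]$. By Step 1,
$$\varepsilon\ge S^{-14},\qquad\varepsilon^2\le gn/B^{182}=\delta/B.$$
So $(\kappa,\varepsilon)$ is a type. Moreover,

$$\kappa^4\zeta^2\le n^5g=B^{-19}. \tag{15}$$

**Step 3: first-order expansion.** Put $U_k=\langle e_k,Z\rangle$ and
$$D_k=\varepsilon\sum_{r<k}\mu_r\sin(\kappa U_r+\vartheta)\,e_r^\perp ,$$
where $r$ ranges over the epoch. Then $|D_k|\le\zeta$. We prove by induction that, for an absolute constant $C_1$,

$$\big\|Z_{k+1}-Z_k-\varepsilon\mu_k\sin(\kappa U_k+\vartheta)e_k^\perp\big\|_{L^8}\le C_1\kappa\zeta\,\varepsilon\mu_k. \tag{16}$$

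Assume (16) for the earlier steps. By (15),
$$\|Z_k-Z-D_k\|_{L^8}\le C_1\kappa\zeta^2\le\zeta/\kappa.$$
We use only the last bound, so the constants below do not depend on $C_1$.

Let $r_k=\|y_k^\tau\|$ and $X=y^\tau_k/r_k$. Then $r_k/|p_k|=1+O(\zeta)$, and
$$X-U_k=\frac{|p_k|}{r_k}\langle e_k,Z_k-Z\rangle+\Big(\frac{|p_k|}{r_k}-1\Big)U_k,\qquad\|X-U_k\|_{L^8}\le C\zeta .$$

Averaging over $\vartheta$ gives $A(U_k)=0$ and $\mathbb E[U_k\sin(\kappa U_k+\vartheta)]=0$. It also gives
$$\big|\mathbb E[\sin(\kappa U_k+\vartheta)\langle e_k,D_k\rangle]\big|=\frac\varepsilon2\Big|\sum_{r<k}\mu_r\langle e_k,e_r^\perp\rangle e^{-\kappa^2|e_k-e_r|^2/2}\Big|\le\frac\zeta\kappa ,$$
where we used $|\langle e_k,e_r^\perp\rangle|\le|e_k-e_r|$.

Taylor's formula now yields $|A(X)|\le C\zeta/\kappa+C\kappa\zeta^2\le C\zeta/\kappa$. Consequently
$$\varepsilon|A(X)|\le Cg/\Theta\le CB^{30}/R<\delta.$$
So the outer function $\sigma$ in the definition of $\psi_\tau$ is in its linear range, and
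$$-\nabla\psi_\tau(y_k^\tau)=\varepsilon\frac{\rho(r_k)}{r_k}\Big[\sin(\kappa X+\vartheta)-\Big(\mathbb E[X\sin(\kappa X+\vartheta)]+\frac{r_k\rho'(r_k)}{\rho(r_k)}A(X)\Big)X\Big].$$

We have $|r\rho'(r)|\le C\rho(r)$. Hence the square bracket equals $\sin(\kappa U_k+\vartheta)+O(\kappa\zeta)$ in $L^8$, and
$$\rho(r_k)/r_k=(1+O(\zeta))\,\rho(|p_k|)/|p_k|.$$
Substituting in (12) proves (16).

Let $D$ be the exit value of $D_k$. Summing (16) gives $\|Z'-Z-D\|_{L^8}\le C\kappa\zeta^2$. Averaging over $\vartheta$ gives $\mathbb E[ZD^{\mathsf T}]=0$. Therefore

$$\|\Sigma_\tau-I\|\le C\kappa\zeta^2,\qquad\|\Xi-\langle Z,D\rangle\|_{L^2}\le C\kappa\zeta^2,\qquad\mathbb E\,\Xi^4\le C\zeta^4 . \tag{17}$$

**Step 4: the energy fluctuates.** Write $e(\theta)=(\cos\theta,\sin\theta)$. The process $\cos(\kappa\langle e(\theta),Z\rangle+\vartheta)$ has covariance
$$\tfrac12e^{-\kappa^2(1-\cos(\theta-\theta'))}=\tfrac12\sum_{l\in\mathbb Z}\pi_le^{\mathrm il(\theta-\theta')}.$$
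Here $(\pi_l)$ is the law at time $\kappa^2$ of continuous-time simple random walk. For $|l|\le2\kappa$ we have $\pi_l\ge c/\kappa$. This follows from the local central limit theorem for large $\kappa$, and from $\pi_l>0$ for the finitely many remaining $\kappa$.

The variable $\langle Z,D\rangle$ is $-\varepsilon/\kappa$ times the sum of the derivatives of this process at the points $\theta_k$, weighted by $\mu_k$. By (14),
$$\mathbb E\langle Z,D\rangle^2=\frac{\varepsilon^2}{2\kappa^2}\sum_ll^2\pi_l|\hat\mu(l)|^2\ge\frac{c\,\zeta^2}{\kappa\log B}\ge\frac{cg}{\log B}.$$
By (15), $\zeta^4\le\kappa^2\zeta^4\le gB^{-19}$. So (17) gives $\mathbb E[\Xi^2-\Xi^4]\ge cg/\log B$.

**Step 5: fluctuation forces growth.** For all real $t$, we have $t+e^{-t}-1\ge(t^2-t^4)/3$. By Lemma 10,
$$\mathbb E\,\Xi=\mathbb E[\Xi+e^{-\Xi}-1]\ge cg/\log B .$$
Since $\operatorname{tr}(\Sigma_\tau-I)=2\,\mathbb E\,\Xi$, (17) gives
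$$\det\Sigma_\tau=1+2\,\mathbb E\,\Xi+\det(\Sigma_\tau-I)\ge1+cg/\log B-CgB^{-19}.$$
The last term is negligible for large $B$. ∎

### End of the proof of Proposition 2

Consider the first good epoch. The first and third useful oscillations in its core contain heavy indices at distance at least $T/2$. By Lemma 6, two seed coordinates of this epoch have Wronskian at least $S^{-13}$ at its exit. So the exit area is at least $S^{-13}$.

By (13) and Lemma 10, no later epoch in $\mathcal I$ decreases the area. By Lemma 11, each later good epoch multiplies it by at least $1+cg/\log^3B$. By Lemma 9, the area after the last good epoch is at least
$$S^{-13}\exp\big(cB/\log^3B\big).$$
This tends to infinity with $B$.

On the other hand, (7) and the inequality $\|\nabla f_B\|^2\le Cf_B$ give $\|y_k\|\le1$ and $\|\nabla f_B(x_k)\|\le1$ whenever $k\le N$ and $s_k\ge S$. Some step in $\mathcal I$ has $h_k\ge1$, and there $\|v_k\|\le2$. By (4), the velocity changes by at most $1$ across $\mathcal I$. So every exit area is at most $3$.

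This is a contradiction for large $B$. Proposition 2 is proved, and with it Theorems A and B. ∎

## 6. Proof of Theorem C

Suppose that $\beta_k\le\bar\beta<1$ and $F(x_k)\le Ck^{-p}$ for some $p>3/2$. By (3), the summand $f^0$ gives $\|P_k\|\le Ck^2$ and $s_k\le Ck^4$.

For $S=2^{1500j}$, let $k_j$ be the first index with $s_k\ge S$. Part 1 of Proposition 2 gives $k_j\le S$ for large $j$. Hence $k_{j+1}\le2^{1501}k_j$ for infinitely many $j$.

Take such a $j$, and let $N$ be the first index with $s_N\ge2S$. Then $cS^{1/4}\le N\le Ck_j$. So
$$f_B(x_k)\le CN^{-p}\log^2S\qquad(k_j-1\le k\le N).$$
Part 1 of Proposition 2 at $k=N-1$ gives

$$S\ge cN^p/\log^2S. \tag{18}$$

Suppose that $[s_k,s_{k+1}]$ meets $[S,2S]$ in an interval of length $\ell>0$. The walls positioned in that interval have felt only the constant force $1$, so they have $u_{k+1}=s_{k+1}$ and $z_{k+1}=0$. Those with stiffness $1$ give
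$$f_B(x_{k+1})\ge c\,\ell^3/(S^3\log S).$$
Thus $\ell\le CSN^{-p/3}\log S$.

Within a block, $\eta_k\le2\bar\beta^{\,k-i}\eta_i$ for $k\ge i$. Sum this from the first step of the block that lies wholly in $[S,2S]$, and add the at most two partial steps. Each block then meets $[S,2S]$ in length at most $H:=CSN^{-p/3}\log S$.

Lemma 1 gives $S\le CH\log N+16N\sqrt H$. The first term is $o(S)$, so
$$S\le CN^{2-p/3}\log S .$$
Since $p>2-p/3$ and $\log S\le C\log N$, this contradicts (18) for large $j$. ∎
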